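\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short proof for NLS under partial confinement]
{A short proof of the dichotomy below the ground states for NLS under
partial harmonic confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ardila and Carles on scattering
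and blow-up below the ground states for the focusing nonlinear
Schr\"odinger equation with harmonic confinement in one direction. The same
argument works in every dimension $d\ge2$. It rests on an interaction
Morawetz inequality whose only error term is an arbitrarily small multiple
of the potential energy. Strichartz estimates absorb this error, and a
global space-time bound follows directly.
\end{abstract}

\subjclass[2020]{35Q55, 35P25, 35B44}
\keywords{NLS; partial confinement; ground states; interaction Morawetz
estimate; blow-up; scattering.}

\maketitle

\section{Introduction}

We consider the focusing nonlinear Schr\"odinger equation with one confined
direction,
\begin{equation}\label{NLS}
\begin{cases}
i\partial_t u=Hu-|u|^{2\si}u,\quad x=(y,z)\in\R\times\R^{d-1},\quad t\in\R,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
where $H=-\partial_y^2+y^2-\Delta_z$. Throughout the paper,
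\begin{equation}\label{range}
d\ge2,\qquad \frac2{d-1}<\si<\frac2{d-2},
\end{equation}
with no upper bound on $\si$ if $d=2$. Put $r=2\si+2$ and
\[
Y(u)=\|\partial_yu\|_{L^2}^2+\|yu\|_{L^2}^2+\|u\|_{L^2}^2,\qquad
Z(u)=\|\nabla_zu\|_{L^2}^2,\qquad N(u)=\|u\|_{L^r}^r .
\]
The energy space is
\[
B_1=\{u\in H^1(\R^d):\ yu\in L^2(\R^d)\},\qquad \|u\|_{B_1}^2=Y(u)+Z(u).
\]
Each $u_0\in B_1$ generates a maximal solution $u\in C((-T_-,T_+);B_1)$,
which conserves the mass $\|u\|_{L^2}^2$ and the action
\[
S(u)=\frac12\|u\|_{B_1}^2-\frac1rN(u).
\]

\begin{definition}
A solution scatters if it is global and $e^{itH}u(t)$ has a limit in $B_1$
as $t\to+\infty$ and as $t\to-\infty$.
\end{definition}

A ground state $Q$ is a minimizer of $S$ among the solutions of
\begin{equation}\label{elliptic}
H\varphi+\varphi=|\varphi|^{2\si}\varphi,\qquad \varphi\in B_1\setminus\{0\}.
\end{equation}
Ground states exist by Lemma~\ref{lem:ground}, and we write $\beta=S(Q)$.
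The virial functional in the free directions,
\[
P(u)=\frac2{d-1}Z(u)-\frac{\si}{\si+1}N(u),
\]
splits the region below the ground states into
\[
\mathcal K^+=\{\varphi\in B_1: S(\varphi)<\beta,\ P(\varphi)\ge0\},\qquad
\mathcal K^-=\{\varphi\in B_1: S(\varphi)<\beta,\ P(\varphi)<0\}.
\]

\begin{theorem}\label{main}
Assume \eqref{range}, and let $u$ be the maximal solution of \eqref{NLS}
with $u_0\in B_1$.\\
(i) If $u_0\in\mathcal K^+$, then $u$ is global and scatters. Moreover, if
$S(u_0)\le\tau<\beta$, then $\|u\|_{L^r(\R\times\R^d)}\le C(d,\si,\tau)$.\\
(ii) If $u_0\in\mathcal K^-$, then either $T_+<\infty$ and
$\|\nabla_xu(t)\|_{L^2}\to\infty$ as $t\to T_+$, or $T_+=\infty$ and
$\|\nabla_xu(t_k)\|_{L^2}\to\infty$ along some sequence $t_k\to\infty$. The
same alternative holds for negative times.
\end{theorem}

\begin{remark}
The dichotomy is known, and the contribution of this paper is the proof.
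Ardila and Carles \cite{AC} established it under the additional assumption
$\si\ge\frac12$, which forces $d\le5$. Liu, Ma, Song and Zheng \cite{LMSZ}
proved it for $d\ge4$ without that assumption.
\end{remark}

The scattering proof in \cite{AC} follows the concentration-compactness
method of Kenig-Merle \cite{KM} and Duyckaerts-Holmer-Roudenko \cite{DHR}.
It needs wave operators, a perturbation lemma, a profile decomposition, and
the construction and exclusion of a critical element. The proof in
\cite{LMSZ}, which is the closest earlier work, follows the interaction
Morawetz method of Dodson-Murphy \cite{DM}, as Luo \cite{Luo} did on
waveguides. It goes through a scattering criterion in anisotropic spaces,
non-admissible Strichartz estimates, and a minimization problem on
$\{P=0\}$. Like \cite{DM}, it requires three dispersive directions, so it
leaves out the cases $d=2,3$ of \cite{AC}.

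Here scattering follows from two inequalities for $N(t)=N(u(t))$. For a
fixed $\gamma>1$, every compact interval $I$ and every integer $n\ge1$,
\begin{equation}\label{two}
\int_IN\,dt\lesssim1+\int_IN^\gamma dt,\qquad\qquad
n\int_IN^\gamma dt\lesssim2^n+\int_IN\,dt .
\end{equation}
Taking $n$ large bounds both integrals independently of $I$. The first
inequality holds for any solution bounded in $B_1$, by the usual Strichartz
bootstrap and a count of subintervals. The second is an interaction Morawetz
inequality summed over $n$ dyadic radii. The point is that it contains no
term proportional to $|I|$. Localizing at radius $R$ normally creates such
a term, of size $R^{-2}|I|$, and one then obtains smallness only on some
long time intervals. Lemma~\ref{lem:local} uses the Poincar\'e inequality
to replace this error by the potential energy in an annulus.

Several ingredients come from earlier work. Interaction Morawetz estimates
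are due to Colliander-Keel-Staffilani-Takaoka-Tao \cite{CKSTT}; see
Planchon-Vega \cite{PV} for general convex weights, and
Antonelli-Carles-Drumond Silva \cite{ACS} for weights depending only on
$z$. The splitting of time into periods in Lemma~\ref{lem:str} is also
taken from \cite{ACS}. Averaging over radii is used by Dodson \cite{Dodson}
and in \cite{DM}. Controlling Morawetz errors by long-time Strichartz
bounds is familiar for critical elements; see \cite{Dodson} and Su-Zhao
\cite{SZ}, where the kinetic term is also reduced to that of $|u|$.
Functionals like $W$ in Section~\ref{sec:var} are used by Akahori-Nawa
\cite{AN}, and Lemma~\ref{lem:sharp} has a counterpart without potential in
Hamano \cite[Lemma~A.1]{Hamano}. The blow-up argument is a variant of those
of Ogawa-Tsutsumi \cite{OT} and Du-Wu-Zhang \cite{DWZ}. Apart from textbook
facts, the only result that we use without proof is the local Cauchy
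theory.

\subsection*{Organization of the paper}
Section~\ref{sec:str} contains the Strichartz estimates and the first
inequality in \eqref{two}. The variational estimates are proved in
Section~\ref{sec:var}, and global existence and blow-up are deduced in
Section~\ref{sec:blow}. Section~\ref{sec:scat} gives the second inequality
in \eqref{two} and concludes.

\subsection*{Notations}
We set
\[
m=d-1,\qquad \theta=\frac12-\frac1r=\frac\si r,\qquad \alpha=m\theta,\qquad
q=\frac2{d\theta},\qquad p=\frac2\alpha .
\]
Assumption \eqref{range} then reads
\begin{equation}\label{exponents}
\frac2r<\alpha<d\theta<1,\qquad\text{that is,}\qquad 2<q<p<r .
\end{equation}
We write $\jp z=(1+|z|^2)^{1/2}$, and $p'$ for the exponent conjugate to
$p$. The derivatives $\partial_j,\partial_k$ act on $z\in\R^m$, and repeated
indices are summed. Constants, including those implicit in $\lesssim$, may
depend on $d$, $\si$ and on the parameters $\Lambda,\gamma,\tau$ of the
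statement being proved. They never depend on a time interval, on the radius
$R$, or on $n$.

\section{Strichartz estimates and a scattering criterion}\label{sec:str}

\subsection{Local theory and local conservation laws}
The following is \cite[Theorem~4.2]{Carles} for the potential $y^2$; for
the conservation laws, see also \cite[Section~9.2]{Cazenave}.

\begin{lemma}\label{lem:LWP}
For $u_0\in B_1$, there are $T>0$, depending only on a bound for
$\|u_0\|_{B_1}$, and a unique solution $u\in C([-T,T];B_1)$ of \eqref{NLS}
with $u,yu,\nabla_xu\in L^q([-T,T];L^r)$. Its mass and action are constant.
In particular, if $T_+<\infty$, then $\|u(t)\|_{B_1}\to\infty$ as
$t\to T_+$.
\end{lemma}

Let $J=\IM(\bar u\nabla_zu)$. If $\phi(z)\in\R$ and $b(z)\in\R^m$ are smooth
and bounded together with all their derivatives, then
\begin{align}
\frac d{dt}\int\phi|u|^2dx&=2\int\nabla\phi\cdot J\,dx,\label{mass}\\
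\frac d{dt}\int b\cdot J\,dx&=\int\Big(2\partial_jb_k
\RE(\partial_j\bar u\,\partial_ku)-\frac12(\Delta\Div b)|u|^2
-2\theta(\Div b)|u|^r\Big)dx.\label{momentum}
\end{align}
These are the usual virial identities. The symmetric operator
$-\partial_y^2+y^2$ does not contribute, because it commutes with $\phi$
and with the skew-symmetric operator $D=b\cdot\nabla_z+\frac12\Div b$. Thus
the left side of \eqref{momentum} equals
$-2\RE\int(\Delta_z\bar u+|u|^{2\si}\bar u)Du$, and one integrates by parts.
To justify this in $B_1$, mollify the equation in $z$. The nonlinear term
passes to the limit since $|u|^{2\si}u\in C_tL^{r'}$ and
$u,\nabla_zu\in L^q_{\rm loc}L^r$. Both right sides are continuous in $t$.

\subsection{Global Strichartz estimates}
For an interval $I$, consider the spaces in duality
\[
X(I)=L^q(I)+L^p(I),\qquad X'(I)=L^{q'}(I)\cap L^{p'}(I).
\]
We write $\|u\|_{X(I;L^r)}$ for the $X(I)$ norm of
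$t\mapsto\|u(t)\|_{L^r}$, and likewise for $X'$.

\begin{lemma}\label{lem:str}
For every interval $I$ and every $t_0\in I$,
\begin{gather*}
\|e^{-itH}\varphi\|_{X(I;L^r)}\lesssim\|\varphi\|_{L^2},\\
\Big\|\int_Ie^{isH}F(s)\,ds\Big\|_{L^2}
+\Big\|\int_{t_0}^te^{-i(t-s)H}F(s)\,ds\Big\|_{X(I;L^r)}
\lesssim\|F\|_{X'(I;L^{r'})}.
\end{gather*}
\end{lemma}

\begin{proof}
By Mehler's formula, the kernel of $e^{-itH}$ is bounded by
$C|\sin2t|^{-1/2}|t|^{-m/2}$. Interpolating with the $L^2$ bound, and
separating the cases $|t|\le1$ and $|t|>1$, we get
\[
\Gamma(t):=\|e^{-itH}\|_{L^{r'}\to L^r}
\lesssim|\sin2t|^{-\theta}|t|^{-\alpha}
\lesssim|t|^{-2/q}+\big(\jp t\,|\sin2t|\big)^{-2/p}.
\]
We claim that, for $g,h\ge0$,
\begin{equation}\label{bilinear}
\iint\Gamma(t-s)g(t)h(s)\,dt\,ds\lesssim\|g\|_{X'(\R)}\|h\|_{X'(\R)}.
\end{equation}
By the Hardy-Littlewood-Sobolev inequality, the kernel $|t|^{-2/q}$
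contributes at most $C\|g\|_{L^{q'}}\|h\|_{L^{q'}}$. For the other kernel,
let $I_j=\frac\pi2[j,j+1)$. On $I_i\times I_j$ we have
$\jp{t-s}\gtrsim\jp{i-j}$, and $|\sin2(t-s)|^{-2/p}$ is bounded by a
constant times a sum of three translates of $|t-s|^{-2/p}$. The same
inequality, first on $\R$ and then on $\mathbb Z$, bounds this contribution
by
\[
C\sum_{i,j}\jp{i-j}^{-2/p}\|g\|_{L^{p'}(I_i)}\|h\|_{L^{p'}(I_j)}
\lesssim\|g\|_{L^{p'}}\|h\|_{L^{p'}}.
\]
This proves \eqref{bilinear}. The bound for the retarded integral follows
by duality, and the $L^2$ bound follows by expanding the square of the
norm. The homogeneous estimate is dual to the $L^2$ bound.
\end{proof}

\subsection{Scattering}
We now prove the first inequality in \eqref{two}. It matters that its right
side is linear in $\int_IN^\gamma$.

\begin{proposition}\label{prop:linear}
Let $\gamma>1$, and let $u$ be a global solution with
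$\|u(t)\|_{B_1}\le\Lambda$ for all $t$. Then, for every compact interval
$I$,
\begin{equation}\label{first}
\int_IN(u(t))\,dt\lesssim1+\int_IN(u(t))^\gamma dt .
\end{equation}
If $\int_\R N(u(t))^\gamma dt<\infty$, then $u$ scatters.
\end{proposition}

\begin{proof}
Let $A$ range over the operators ${\rm Id}$, $\partial_y\pm y$ and
$\partial_1,\dots,\partial_m$, so that $\sum_A\|A\varphi\|_{L^2}$ is
equivalent to $\|\varphi\|_{B_1}$. We have
$(\partial_y\pm y)e^{-itH}=e^{\mp2it}e^{-itH}(\partial_y\pm y)$, and the
other operators commute with $e^{-itH}$. Set
\[
f(t)=\|u(t)\|_{L^r},\qquad h(t)=\sum_A\|Au(t)\|_{L^r}.
\]
Then $f\le\min(h,C)$ by Sobolev embedding, and $h\in L^q_{\rm loc}$ by
Lemma~\ref{lem:LWP}. The chain rule and H\"older's inequality give
$\|A(|u|^{2\si}u)\|_{L^{r'}}\lesssim f^{2\si}h$. Hence, by Duhamel's formula
and Lemma~\ref{lem:str},
\begin{equation}\label{duhamel}
\|h\|_{X(I)}\lesssim1+\|f^{2\si}h\|_{X'(I)}.
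\end{equation}

If $h=h_1+h_2$, then $f^r\lesssim|h_1|^q+|h_2|^p$, because $f\le\min(h,C)$
and $q,p<r$. Therefore
\begin{equation}\label{fr}
\|f\|_{L^r(I)}\lesssim1+\|h\|_{X(I)}.
\end{equation}
Next, H\"older's inequality gives
\[
\|f^{2\si}h\|_{X'(I)}\lesssim\max_s\|f\|_{L^s(I)}^{2\si}\,\|h\|_{X(I)},
\]
where $s$ takes the three values defined by
$\frac{2\si}s=1-\frac1{p_1}-\frac1{p_2}$ with $p_1,p_2\in\{p,q\}$. Since
$1-\frac2r=\frac{2\si}r$, \eqref{exponents} shows that $r<s<\infty$. As $f$
is bounded, it suffices to prove the proposition for large $\gamma$, so we
assume that $r\gamma$ exceeds these three values.

Suppose that $\int_If^{r\gamma}\le\eps\le1$. Interpolating $L^s$ between
$L^r$ and $L^{r\gamma}$ and using \eqref{fr}, we find, for some $c>0$,
\begin{equation}\label{small}
\|f^{2\si}h\|_{X'(I)}\lesssim\eps^c\big(1+\|h\|_{X(I)}\big)^{2\si+1}.
\end{equation}
Since $h\in L^q_{\rm loc}$, the norm $\|h\|_{X([t_0,t])}$ is continuous in
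$t$ and vanishes at $t=t_0$. Fix $\eps$ small enough, independently of $I$.
Then \eqref{duhamel}, \eqref{small} and a continuity argument give
$\|h\|_{X(I)}\lesssim1$. We have shown that
\begin{equation}\label{piece}
\int_If^{r\gamma}dt\le\eps\quad\Longrightarrow\quad
\int_If^rdt+\|f^{2\si}h\|_{X'(I)}\lesssim1 .
\end{equation}
Any compact interval $I$ is a union of at most
$1+\eps^{-1}\int_If^{r\gamma}$ intervals to which \eqref{piece} applies.
Summing over them gives \eqref{first}.

If $\int_\R f^{r\gamma}<\infty$, finitely many intervals suffice to cover
$\R$, and $f^{2\si}h\in X'(\R)$ by monotone convergence. By
Lemma~\ref{lem:str},
\[
\|e^{it_2H}u(t_2)-e^{it_1H}u(t_1)\|_{B_1}
\lesssim\|f^{2\si}h\|_{X'([t_1,t_2])},
\]
which tends to zero as $t_1,t_2\to+\infty$ and as $t_1,t_2\to-\infty$.
\end{proof}

\section{Variational estimates}\label{sec:var}

The first two lemmas are standard, and we include their proofs for
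completeness.

\begin{lemma}\label{lem:cube}
There is $\gamma=\gamma(d,\si)>1$ such that, if
$\|\varphi\|_{H^1}\le\Lambda$, then some unit cube $\mathcal C\subset\R^d$
satisfies
\[
N(\varphi)^\gamma\lesssim
\int_{\mathcal C}|\varphi|^2dx\int_{\mathcal C}|\varphi|^rdx .
\]
\end{lemma}

\begin{proof}
Tile $\R^d$ by unit cubes, and choose a tile $\mathcal C$ for which
$\eta=\|\varphi\|_{L^r(\mathcal C)}$ is largest. The Sobolev and
Gagliardo-Nirenberg inequalities on cubes give
\[
N(\varphi)\le\eta^{2\si}\sum_{\mathcal C'}\|\varphi\|_{L^r(\mathcal C')}^2
\lesssim\eta^{2\si}\Lambda^2,\qquad
\eta\lesssim\|\varphi\|_{L^2(\mathcal C)}^{1-d\theta}\Lambda^{d\theta}.
\]
The lemma follows with $2\si\gamma=r+2/(1-d\theta)$.
\end{proof}

\begin{lemma}\label{lem:ground}
Let $\mu=\inf\{\|\varphi\|_{B_1}^2:N(\varphi)=1\}>0$. Ground states exist,
and $\mu=(\beta/\theta)^{2\theta}$.
\end{lemma}

\begin{proof}
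Let $(\varphi_k)$ be a minimizing sequence. By Lemma~\ref{lem:cube}, there
are unit cubes on which $\varphi_k$ has mass bounded below. They stay at
bounded distance from $\{y=0\}$, because $y\varphi_k$ is bounded in $L^2$.
After translation in $z$ they lie in a fixed ball. By Rellich's theorem, a
subsequence converges weakly in $B_1$ and almost everywhere to some
$\psi\ne0$. Let $\nu=N(\psi)\in(0,1]$. The Brezis-Lieb lemma \cite{BL}
gives $N(\varphi_k-\psi)\to1-\nu$, so
\[
\mu=\|\psi\|_{B_1}^2+\lim_{k\to\infty}\|\varphi_k-\psi\|_{B_1}^2
\ge\mu\big(\nu^{2/r}+(1-\nu)^{2/r}\big).
\]
Since $r>2$, this forces $\nu=1$, and $\psi$ is a minimizer. By its
Euler-Lagrange equation, $\mu^{1/(2\si)}\psi$ solves \eqref{elliptic}, with
action $\theta\mu^{1/(2\theta)}$. On the other hand, every solution of
\eqref{elliptic} satisfies
$N(\varphi)=\|\varphi\|_{B_1}^2\ge\mu N(\varphi)^{2/r}$, and so
$S(\varphi)=\theta N(\varphi)\ge\theta\mu^{1/(2\theta)}$.
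\end{proof}

Define
\[
W(\varphi)=\frac12Y(\varphi)+\frac12\Big(\alpha-\frac2r\Big)N(\varphi).
\]
Both coefficients are positive, and no derivative in $z$ appears. Hence $W$
does not increase when $\varphi$ is replaced by $|\varphi|$, or by
$\chi(z)\varphi$ with $0\le\chi\le1$. Moreover,
\begin{equation}\label{SW}
S-W=\frac12(Z-\alpha N)=\frac m4P .
\end{equation}
The next inequality contains all that we need to know about the threshold.

\begin{lemma}\label{lem:sharp}
For every $\varphi\in B_1\setminus\{0\}$,
\begin{equation}\label{sharp}
Z(\varphi)\ge\alpha\Big(\frac\beta{W(\varphi)}\Big)^{2/m}N(\varphi).
\end{equation}
Moreover, $W\le S$ on $\mathcal K^+$, and $W>\beta$ on $\mathcal K^-$.
\end{lemma}

\begin{proof}
The definition of $\mu$, applied to $\varphi(y,z/\sqrt s)$, gives
$\mu N^{2/r}\le s^{\alpha-1}Z+s^\alpha Y$ for all $s>0$. With
$s=(1-\alpha)Z/(\alpha Y)$, this becomes
\begin{equation}\label{GN}
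\mu N^{2/r}\le\Big(\frac Z\alpha\Big)^\alpha
\Big(\frac Y{1-\alpha}\Big)^{1-\alpha}.
\end{equation}
The positive numbers $\alpha-\frac2r$ and $1-\alpha$ have sum $2\theta$. By
the weighted arithmetic-geometric mean inequality,
\[
\Big(\frac\beta\theta\Big)^{2\theta}=\mu
\le\Big(\frac Z{\alpha N}\Big)^\alpha N^{\alpha-2/r}
\Big(\frac Y{1-\alpha}\Big)^{1-\alpha}
\le\Big(\frac Z{\alpha N}\Big)^\alpha\Big(\frac W\theta\Big)^{2\theta}.
\]
This is \eqref{sharp}, since $2\theta/\alpha=2/m$. If $P\ge0$, then $W\le S$
by \eqref{SW}. If $P<0$, then $Z<\alpha N$, and \eqref{sharp} gives
$W>\beta$.
\end{proof}

We now localize \eqref{sharp} to the cylinders
$\Omega_R=\{(y,z):|z|<R\}$, with an error that involves the potential
energy and not the mass.

\begin{lemma}\label{lem:local}
Let $0<\tau<\beta$. There are $\kappa>\alpha$ and $C,R_0>0$ such that, for
all $R\ge R_0$ and all $v\in B_1$ with $W(v)\le\tau$,
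\begin{equation}\label{local}
\kappa\int_{\Omega_R}|v|^rdx\le\int_{\Omega_{2R}}|\nabla_zv|^2dx
+C\int_{\Omega_{2R}\setminus\Omega_R}|v|^rdx .
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa_0=\alpha(\beta/\tau)^{2/m}$, fix $\kappa\in(\alpha,\kappa_0)$,
and put $E=\int_{\Omega_{2R}}|\nabla_zv|^2$. Let $\chi(z)\in[0,1]$ be a
Lipschitz function equal to $1$ for $|z|\le R$ and to $0$ for $|z|\ge2R$,
with $|\nabla\chi|\le1/R$. Note that $\|v\|_{L^2}^2\le Y(v)\le2\beta$.

\smallskip\noindent\textbf{Case 1: $E$ is small.}
Let $v_R(y)$ be the mean of $v(y,\cdot)$ over $\{R\le|z|<2R\}$, and let
$w=\chi\,(v-v_R)$. This set fills at least half of the ball $\{|z|<2R\}$.
The Poincar\'e inequality on that ball, applied for each $y$, therefore
gives $\int_{\Omega_{2R}}|v-v_R|^2\lesssim R^2E$. Thus $Z(w)\lesssim E$. By
Jensen's inequality,
\[
Y(w)\lesssim Y(v)\le2\beta,\qquad
\int_{\Omega_R}|v_R|^r\le\int_{\Omega_{2R}\setminus\Omega_R}|v|^r .
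\]
Since $v=w+v_R$ on $\Omega_R$, applying \eqref{GN} to $w$ yields
\[
\int_{\Omega_R}|v|^r\lesssim E^{\alpha r/2}
+\int_{\Omega_{2R}\setminus\Omega_R}|v|^r .
\]
As $\alpha r/2>1$, there is $E_0>0$, independent of $R$ and $v$, such that
\eqref{local} holds whenever $E\le E_0$.

\smallskip\noindent\textbf{Case 2: $E>E_0$.}
Since $W(\chi v)\le\tau$, Lemma~\ref{lem:sharp} gives
\[
\kappa_0\int_{\Omega_R}|v|^r\le Z(\chi v)
\le\Big(\sqrt E+\frac{\sqrt{2\beta}}R\Big)^2
\le\Big(1+\frac1R\sqrt{\frac{2\beta}{E_0}}\Big)^2E .
\]
For $R$ large, the last factor in parentheses has square at most
$\kappa_0/\kappa$, and \eqref{local} follows.
\end{proof}

\section{Global existence and blow-up}\label{sec:blow}

\begin{proof}[Proof of Theorem~\ref{main}: global existence and part (ii)]
Assume that $S(u_0)<\beta$. By Lemma~\ref{lem:sharp} and conservation of
$S$, the continuous function $W(u(t))$ takes no value in $(S(u_0),\beta]$.
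Hence $\mathcal K^+$ and $\mathcal K^-$ are invariant under the flow.

\smallskip
(i) If $u_0\in\mathcal K^+$, then $W(u(t))\le S(u_0)<\beta$. This bounds
$N(u(t))$, hence also $\|u(t)\|_{B_1}^2=2S(u_0)+\frac2rN(u(t))$. By
Lemma~\ref{lem:LWP}, $u$ is global, and
\begin{equation}\label{trapped}
W(u(t))\le S(u_0),\qquad \|u(t)\|_{B_1}\le\Lambda=\Lambda(d,\si),\qquad
t\in\R .
\end{equation}

(ii) Let $u_0\in\mathcal K^-$. Since $\bar u(-t)$ is also a solution, we
consider positive times only. We have
$\|u\|_{B_1}^2\le2\beta+C\|u\|_{H^1}^r$, and the mass is conserved. So if
$T_+<\infty$, Lemma~\ref{lem:LWP} gives $\|\nabla_xu(t)\|_{L^2}\to\infty$.

It remains to rule out that $T_+=\infty$ and $u$ is bounded in $H^1$ on
$[0,\infty)$. Assume this, and let constants depend on that bound. Put
$\delta=\beta-S(u_0)$. By \eqref{SW} and Lemma~\ref{lem:sharp},
$Z-\alpha N\le-2\delta$ along the solution. The function
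$\phi(z)=1-e^{-|z|^2/2}$ satisfies
\[
0\le\phi\le1,\qquad \nabla^2\phi\le{\rm Id},\qquad
m-\Delta\phi\le(m+2)\phi .
\]
Let $V(s)=\int\phi(z/R)|u(Rs,x)|^2dx\ge0$. By \eqref{mass} and
\eqref{momentum},
\[
V''\le4(Z-\alpha N)+C\int\phi(z/R)|u|^rdx+\frac C{R^2}
\le-8\delta+CV^c+\frac C{R^2}
\]
for some $c>0$. In the last step we used H\"older's inequality between the
exponent $2$ and an exponent $r_1>r$ with $H^1\subset L^{r_1}$. Hence there
is $\eps>0$ such that, for all large $R$, $V''\le-\delta$ wherever
$V\le\eps$.

By dominated convergence, $V(0)$ and
$V'(0)=2\int(\nabla\phi)(z/R)\cdot J(0,x)\,dx$ tend to $0$ as $R\to\infty$.
Fix a large $R$ with $V(0)+V'(0)^2/(2\delta)<\eps$. As long as $V\le\eps$ on
$[0,s]$, we have
\[
V(s)\le V(0)+V'(0)s-\frac\delta2s^2<\eps .
\]
By continuity this holds for all $s\ge0$, which contradicts $V\ge0$.
\end{proof}

\section{Proof of scattering}\label{sec:scat}

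In this section $u_0\in\mathcal K^+$ and $S(u_0)\le\tau$, where
$0<\tau<\beta$. Thus \eqref{trapped} holds. We write $v=|u|$. A tilde on a
function means that it is evaluated at a second point
$\tilde x=(\tilde y,\tilde z)$, and double integrals are taken with respect
to $dx\,d\tilde x$.

\subsection{The interaction Morawetz inequality}
For $\ell>0$, let $a(z)=\ell^2\jp{z/\ell}$ and
\[
M_\ell(t)=\frac12\iint\nabla a(z-\tilde z)\cdot J\;\tilde v^2 .
\]
Since $|\nabla a|\le\ell$, \eqref{trapped} gives $|M_\ell(t)|\lesssim\ell$.

\begin{lemma}\label{lem:morawetz}
The function $M_\ell$ is of class $C^1$, and
\[
M_\ell'(t)\ge\iint\bigg(\frac{|\nabla_zv|^2}{\jp{(z-\tilde z)/\ell}^3}
-\frac{\alpha\,v^r}{\jp{(z-\tilde z)/\ell}}\bigg)\tilde v^2 .
\]
\end{lemma}

\begin{proof}
Direct computation gives
\begin{equation}\label{weight}
\nabla^2a\ge\jp{z/\ell}^{-3}\,{\rm Id},\qquad
\Delta a=(m-1)\jp{z/\ell}^{-1}+\jp{z/\ell}^{-3}\le m\jp{z/\ell}^{-1}.
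\end{equation}
Below, $a_{jk}=\partial_j\partial_ka$, and all derivatives of $a$ are
evaluated at $z-\tilde z$. We have $M_\ell=\frac12\int b\cdot J\,dx$, where
$b(t,z)=\int\nabla a\;\tilde v^2d\tilde x$. By \eqref{mass},
$\partial_tb_k=-2\int a_{jk}\tilde J_j\,d\tilde x$. Since $J\in C_tL^1$, we
have $b\in C^1_tL^\infty$, and the product rule and \eqref{momentum} give
\[
M_\ell'=\iint a_{jk}\Big(\RE(\partial_j\bar u\,\partial_ku)\,\tilde v^2
-J_k\tilde J_j\Big)-\frac14\iint\Delta^2a\;v^2\tilde v^2
-\theta\iint\Delta a\;v^r\tilde v^2 .
\]

Let $w=J/v$ where $v\ne0$, and $w=0$ elsewhere. Almost everywhere, $J=vw$
and $\RE(\partial_j\bar u\,\partial_ku)=\partial_jv\,\partial_kv+w_jw_k$.
Symmetrizing in $x$ and $\tilde x$, we see that the first integral equals
\[
\iint a_{jk}\,\partial_jv\,\partial_kv\;\tilde v^2
+\frac12\iint a_{jk}\,(\tilde vw-v\tilde w)_j(\tilde vw-v\tilde w)_k ,
\]
and the second of these terms is nonnegative because $a$ is convex.

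Next, integration by parts gives
\[
-\iint\Delta^2a\;v^2\tilde v^2
=\iint\Delta a\;\nabla_z(v^2)\cdot\nabla_{\tilde z}(\tilde v^2)\ge0 .
\]
Indeed, $\nabla_z(v^2)\in L^1$, and $\Delta a$ is a positive definite
function: by \eqref{weight} and the formula
$\jp\zeta^{-s}=c_s\int_0^\infty t^{s/2-1}e^{-t}e^{-t|\zeta|^2}dt$, where
$s,c_s>0$, it is a positive superposition of Gaussians. We drop the two
nonnegative terms and apply \eqref{weight} to the remaining ones.
\end{proof}

\subsection{Summation over radii and conclusion}
We can now prove the second inequality in \eqref{two}.

\begin{proposition}\label{prop:sum}
Let $\gamma$ be as in Lemma~\ref{lem:cube}. For every compact interval $I$
and every integer $n\ge1$,
\begin{equation}\label{second}
n\int_IN(u(t))^\gamma dt\lesssim2^n+\int_IN(u(t))\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Take $\kappa$ and $R_0$ from Lemma~\ref{lem:local}, with $R_0>\sqrt d$. Fix
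$\lambda\ge1$ so large that $c_0=\kappa\jp{2/\lambda}^{-3}-\alpha>0$. Let
$R\ge R_0$ and $\ell=\lambda R$. Then
\[
\jp{z/\ell}^{-3}\ge\jp{2/\lambda}^{-3}\quad\text{for }|z|<2R,\qquad
\jp{z/\ell}^{-1}\le\min\Big(1,\frac{\lambda R}{|z|}\Big)
\quad\text{for all }z.
\]
By \eqref{trapped}, every translate of $v(t)$ in $z$ satisfies $W\le\tau$.
For each $\tilde x$, we apply \eqref{local}, centered at $\tilde z$, to the
integral in $x$ in Lemma~\ref{lem:morawetz}. This gives
\[
M_{\lambda R}'\ge c_0\iint_{|z-\tilde z|<R}v^r\tilde v^2
-C\iint_{|z-\tilde z|\ge R}\frac R{|z-\tilde z|}\,v^r\tilde v^2 .
\]
The first domain of integration contains $\mathcal C\times\mathcal C$ for
every unit cube $\mathcal C$. By Lemma~\ref{lem:cube}, the first term is
therefore at least $c_1N(u)^\gamma$, with $c_1>0$ independent of $R$.

Now sum over $R_j=2^jR_0$, $0\le j<n$. For every $\rho>0$ we have
$\sum_{R_j\le\rho}R_j/\rho\le2$, so the total error is bounded
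independently of $n$:
\[
\frac d{dt}\sum_{j=0}^{n-1}M_{\lambda R_j}
\ge c_1n\,N(u)^\gamma-2C\|u\|_{L^2}^2N(u).
\]
Since $\sum_{j<n}|M_{\lambda R_j}|\lesssim2^n$, integration over $I$ gives
\eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: end of part (i)]
By \eqref{trapped}, Proposition~\ref{prop:linear} applies. Inserting
\eqref{first} into \eqref{second}, we obtain $C_*=C_*(d,\si,\tau)$ such
that
\[
n\int_IN(u(t))^\gamma dt\le C_*2^n+C_*\int_IN(u(t))^\gamma dt
\]
for all $n\ge1$ and all compact intervals $I$. The integrals are finite, so
any fixed $n\ge C_*+1$ gives $\int_IN(u(t))^\gamma dt\le C_*2^n$. Letting
$I$ increase to $\R$, we deduce from Proposition~\ref{prop:linear} that $u$
scatters and that $\int_\R N(u(t))\,dt\le C(d,\si,\tau)$.
\end{proof}

\end{document}
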